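\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{a4wide}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pl}{\partial}
\newcommand{\cjg}{\langle}
\newcommand{\cjd}{\rangle}
\newcommand{\supp}{\operatorname{supp}}
\newtheorem{teor}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}

\title[H\"older stability with trapping]{A short proof of H\"older stability for the Schr\"odinger and wave inverse problems with trapping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a compact manifold with strictly convex boundary, no conjugate points and hyperbolic trapped set, the Dirichlet-to-Neumann map of the Schr\"odinger or wave equation determines a Lipschitz potential in a H\"older stable way. We give a short proof of this theorem of Arnaiz and Guillarmou. It uses neither the universal cover nor the microlocal theory of hyperbolic flows. The same argument recovers a conformal factor, under an a priori bound whose order depends on the manifold.
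\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a smooth compact connected Riemannian manifold of dimension $d\geq2$ with non-empty boundary, and let $\Delta=\Delta_g\geq 0$ be its Laplacian. Given a potential $q$, a time $T>0$ and boundary data $h$, consider the problems
\begin{align*}
(i\pl_t-\Delta+q)u&=0\ \text{ in }(0,T)\times M, & u|_{t=0}&=0, & u|_{\pl M}&=h,\\
(\pl_t^2+\Delta+q)u&=0\ \text{ in }(0,\infty)\times M, & u|_{t=0}=\pl_tu|_{t=0}&=0, & u|_{\pl M}&=h.
\end{align*}
Their Dirichlet-to-Neumann (DN) maps $\Lambda^S_{g,q}$ and $\Lambda^W_{g,q}$ send $h$ to $-\pl_{\rm n}u$, where ${\rm n}$ is the inward unit normal. We measure $\Lambda^S$ in the operator norm $\|\cdot\|_*$ from $H^1$ to $L^2$ on $(0,T)\times\pl M$, for data vanishing at $t=0$. For $\Lambda^W$ we use the corresponding norm $\|\cdot\|_{*,\nu}$ on $(0,\infty)\times \pl M$, with ${\rm d}t$ replaced by $e^{-2\nu t}{\rm d}t$. The question is whether these maps control the coefficients with a H\"older modulus of continuity.

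Uniqueness for the wave equation goes back to Belishev--Kurylev \cite{BK}. On simple manifolds, H\"older estimates are due to Stefanov--Uhlmann \cite{SU} for generic metrics, and to Bellassoued--Dos Santos Ferreira \cite{BD1,BD2} for potentials and conformal factors. Arnaiz--Guillarmou \cite{AG} extended the latter results to a class of manifolds with trapped geodesics. Our aim is to simplify their proof.

Let $\varphi_t$ be the geodesic flow on the unit tangent bundle $SM$, and $X$ its generator. The \emph{trapped set} $K$ consists of the points whose orbit stays in $SM$ for all $t\in\R$. It is \emph{hyperbolic} if there is a continuous invariant splitting $T_K(SM)=\R X\oplus E_s\oplus E_u$ such that ${\rm d}\varphi_t|_{E_s}$ and ${\rm d}\varphi_{-t}|_{E_u}$ decay exponentially and uniformly as $t\to+\infty$. As in \cite{AG}, we assume throughout that
\begin{center}
\emph{$\pl M$ is strictly convex, $g$ has no conjugate points, and $K$ is hyperbolic.}
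\end{center}
The last two conditions hold when the curvature is negative.

\subsection{The Schr\"odinger equation}
The main result concerns potentials in the class $\mathcal Q(N_0)=\{q : \|q\|_{W^{1,\infty}(M)}\leq N_0\}$.

\begin{teor}\label{t1}
There is $\beta>0$, depending only on $(M,g)$, with the following property. For all $T,N_0>0$ there is $C>0$ such that any $q_1,q_2\in\mathcal Q(N_0)$ with $q_1=q_2$ on $\pl M$ satisfy
\[\|q_1-q_2\|_{L^2(M)}\leq C\|\Lambda^S_{g,q_1}-\Lambda^S_{g,q_2}\|_*^\beta.\]
\end{teor}

Let $\mathscr C(N_0,k,\epsilon)$ be the set of smooth $c>0$, equal to $1$ near $\pl M$, with $\|c\|_{C^k}\leq N_0$ and $\|1-c\|_{C^0}\leq\epsilon$.

\begin{teor}\label{t2}
There is $k=k(M,g)$ such that, for all $T,N_0>0$ and some $\epsilon=\epsilon(M,g,T,N_0)>0$, every $c\in\mathscr C(N_0,k,\epsilon)$ satisfies $\|1-c\|_{C^2(M)}\leq \|\Lambda^S_{g,0}-\Lambda^S_{cg,0}\|_*^{1/4}$.
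\end{teor}

\subsection{The wave equation}
The corresponding statements are as follows.

\begin{teor}\label{t3}
Let $N_0>0$ and $\nu>1+N_0$. There are $\beta=\beta(M,g,\nu)>0$ and $C>0$ such that any $q_1,q_2\in\mathcal Q(N_0)$ with $q_1=q_2$ on $\pl M$ satisfy
\[\|q_1-q_2\|_{L^2(M)}\leq C\|\Lambda^W_{g,q_1}-\Lambda^W_{g,q_2}\|_{*,\nu}^\beta.\]
\end{teor}

\begin{teor}\label{t4}
There is $k=k(M,g)$ such that, for all $N_0>0$ and some $\epsilon=\epsilon(M,g,N_0)>0$, every $c\in\mathscr C(N_0,k,\epsilon)$ satisfies $\|1-c\|_{C^2(M)}\leq \|\Lambda^W_{g,0}-\Lambda^W_{cg,0}\|_{*,\nu}^{1/(4+\nu)}$ for all $\nu>0$.
\end{teor}

Theorems \ref{t1} and \ref{t3} are Theorems 1 and 3 of \cite{AG} at full strength. Theorems \ref{t2} and \ref{t4} have explicit exponents, but fall short of their counterparts in the dependence of the parameters. In \cite{AG}, $k$ is stated to depend only on $d$, and $\epsilon$ not to depend on $T$; we do not prove this. As far as we can see, the argument in \cite[\S7]{AG} gives the same dependence as ours, since its interpolation exponents are chosen in terms of the escape rate and its frequency in terms of $T$.

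\subsection{Method of proof}
The proof in \cite{AG} builds WKB solutions on the universal cover, sums them over $\pi_1(M)$, and removes the cross terms by non-stationary phase. It then appeals to the ellipticity and injectivity of the normal operator of the X-ray transform \cite{Gu}, which rest on the anisotropic Sobolev spaces of \cite{DG}. We replace both halves, keeping from \cite{AG} the idea of discarding long geodesics.

First, we use one Gaussian beam for each geodesic. At each time it is supported in a small ball, so there are no cross terms. The beam bounds the integral of $q_1-q_2$ along a geodesic of length $\ell$ by $Ce^{C\ell}\delta^{1/11}$, where $\delta$ is the distance between the DN maps. The construction is classical \cite{Ra,DKLS}. It was applied to stability by Bao--Zhang \cite{BZ} and by Waters \cite{Wa}, who obtained such bounds for geodesics of bounded length.

Second, we invert these bounds by the energy method of Mukhometov and Pestov \cite{Mu,PS}, applied only to geodesics of length at most $T_0$. The difficulty is a term containing the gradient of the cutoff, which may be exponentially large. Gluing geodesics shows that the solution of the transport equation is nearly Lipschitz across the discarded set. One integration by parts then bounds the bad term by the \emph{volume} of that set. The gluing idea is Liv\v sic's \cite{Li}, and Gou\"ezel--Lefeuvre \cite{GL} proved an approximate Liv\v sic theorem for Anosov flows on closed manifolds. Beyond textbook material, the only result we quote is the exponential decay \eqref{escape} of that volume.

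\medskip
\noindent\textbf{Notation.} Constants $C$ may change from line to line. Functions on $M$ that vanish on $\pl M$ are extended by zero, and functions on a manifold are also viewed as functions on its unit tangent bundle. Integrals on $SM$ use the Liouville measure, and norms use the Sasaki metric.

\section{Geometric setting and dynamics of the geodesic flow}

Near $\pl M$ write $g={\rm d}r^2+g_r$, where $r\leq0$ is the signed distance to $\pl M$. Strict convexity means that $\pl_rg_r>0$ at $r=0$. Extend $g_r$ to $r\geq0$ so that $\pl_rg_r\geq0$ and $g_r$ is constant for large $r$. This embeds $M$ in a complete manifold $N$ with cylindrical ends. On $SN$, the first two derivatives of $\varphi_t$ are bounded by $Ce^{C|t|}$.

Fix $r_0>0$ with $\pl_rg_r>0$ for $0\leq r\leq r_0$, and put $M_e=M\cup\{r\leq r_0\}$. Along a unit speed geodesic, $\ddot r\geq0$ where $r\geq0$, and $\ddot r\geq(1-\dot r^2)/C$ where $0\leq r\leq r_0$. Hence a geodesic never returns to $M$ or to $M_e$ after leaving it, and it spends a bounded time in $M_e\setminus M$. Also, $K$ is the largest invariant subset of $SM_e$, and for some $c_0>0$,
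\begin{equation}\label{exit}
r\geq c_0\ \text{ and }\ \dot r\geq c_0\quad\text{one unit of time after leaving }M.
\end{equation}

Let $\ell(z)\in[0,\infty]$ be the time spent in $SM$ by the orbit of $z\in SN$. Since $\pl M$ is strictly convex and $K$ is hyperbolic, the volume of $\{z:\varphi_s(z)\in SM\text{ for }0\leq s\leq t\}$ decays exponentially in $t$. This is due to Bowen--Ruelle and Young \cite{BR,Yo}; see \cite[Prop.~2.4]{Gu} for this form. Thus, for some $\kappa>0$,
\begin{equation}\label{escape}
\operatorname{Vol}\{z\in SM:\ell(z)\geq t\}\leq Ce^{-\kappa t}.
\end{equation}

We need a flow-invariant cutoff. Fix $\zeta\in C_c^\infty(M_e^\circ;[0,1])$ equal to $1$ on $M$, and a smooth $\chi_0:\R\to[0,1]$ equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$. For $T_0\geq1$ set
\[\chi(z)=\chi_0\Big(\int_\R\zeta(\varphi_tz)\,{\rm d}t-T_0\Big),\qquad \chi_0(+\infty):=0.\]
The integral lies between $\ell(z)$ and $\ell(z)+C$. For $z\in SM_e$, restricting it to $|t|\leq T_0+C$ does not change $\chi(z)$. So $\chi$ is smooth there, and with \eqref{escape} we get
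\begin{equation}\label{chi}
X\chi=0,\quad \ell\leq T_0\text{ on }\supp\chi,\quad \|\chi\|_{C^2(SM_e)}\leq Ce^{CT_0},\quad \int_{SM}(1-\chi)\leq Ce^{-\kappa T_0}.
\end{equation}

The next lemma glues the past of one geodesic to the future of another. Its proof is the usual proof of the shadowing lemma (cf.\ \cite[\S18.1]{KH}), included because our orbits escape.

\begin{lemma}\label{glue}
There are $\theta_0,C>0$ such that the following holds for all $T_0\geq1$. If $z_\pm\in SM$ satisfy $\ell(z_\pm)\leq T_0$ and $\theta:=d(z_-,z_+)\leq\theta_0$, there is $z\in SN$ with $\ell(z)\leq CT_0$ such that, for all $f\in C_c^1(M^\circ)$,
\[\Big|\int_\R f(\varphi_tz)\,{\rm d}t-\int_{-\infty}^0f(\varphi_tz_-)\,{\rm d}t-\int_0^\infty f(\varphi_tz_+)\,{\rm d}t\Big|\leq CT_0\,\theta\,\|f\|_{C^1}.\]
\end{lemma}

\begin{proof}
Let $p(t)=\varphi_tz_-$ for $t<0$ and $p(t)=\varphi_tz_+$ for $t\geq0$, and let $[a,b]=p^{-1}(SM)$. It suffices to find $z$ and a Lipschitz function $\alpha$ with
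\begin{equation}\label{shadow}
|\alpha'(t)-1|+d(\varphi_{\alpha(t)}z,p(t))\leq C\theta\quad\text{on }[a-1,b+1].
\end{equation}
Indeed, for small $\theta_0$, \eqref{exit} then shows that the orbit of $z$ meets $SM$ only at times in $\alpha([a-1,b+1])$, and the estimate follows by a change of variables.

Fix $\tau>0$ such that ${\rm d}\varphi_\tau|_{E_s}$ and ${\rm d}\varphi_{-\tau}|_{E_u}$ have norm at most $1/3$. Extend $E_s,E_u$ continuously to a small neighbourhood $W$ of $K$. By compactness there is $\tau_1$ such that any point whose orbit stays in $SM_e$ for $|t|\leq\tau_1$ lies in $W$. If $b\leq\tau_1$, take $z=z_-$ and $\alpha(t)=t$. If $a\geq-\tau_1$, do the same with $z_+$. Otherwise consider the points $z_k=p(k\tau)$ with $k\tau\in[a+\tau_1,b-\tau_1]$. They lie in $W$ if $\theta_0$ is small, and $d(\varphi_\tau z_k,z_{k+1})\leq\theta$.

We look for points $y_k=\exp_{z_k}\xi_k$, with $\xi_k\in E_s\oplus E_u$, and times $t_k$ such that $\varphi_{\tau+t_k}y_k=y_{k+1}$. Applying $\exp_{z_{k+1}}^{-1}$ puts these equations in the form
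\begin{equation}\label{fix}
\xi_{k+1}-A_k\xi_k-t_kX=B_k(\xi_k,t_k),
\end{equation}
where $A_k$ consists of the blocks $E_s\to E_s$ and $E_u\to E_u$ of the linearization. Here $|B_k(0,0)|\leq\theta$. If $W$ and $\theta_0$ are small, continuity shows that $A_k|_{E_s}$ and $(A_k|_{E_u})^{-1}$ have norm at most $1/2$, and that the $B_k$ have an arbitrarily small Lipschitz constant on a small ball.

The left side of \eqref{fix} has a right inverse whose $\ell^\infty$ norm is bounded independently of the number of steps. To obtain it, solve for the stable components forwards from $0$ and for the unstable components backwards from $0$, and read off $t_k$ from the $X$ component. The contraction principle gives a solution with $|\xi_k|+|t_k|\leq C\theta$. Take $z=y_0$, and let $\alpha$ be affine between the times $k\tau$, with $\alpha(0)=0$, increments $\tau+t_k$, and slope $1$ beyond the extreme ones. Every $t\in[a-1,b+1]$ is within bounded distance of some $k\tau$, so \eqref{shadow} holds.
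\end{proof}

\section{The X-ray transform}

For $\ell(z)<\infty$ let $If(z)=\int_\R f(\varphi_tz)\,{\rm d}t$.

\begin{prop}\label{xray}
For every $C_0\geq1$ there are $\beta,C>0$, depending only on $(M,g,C_0)$, with the following property. Suppose that $\|f\|_{W^{1,\infty}(M)}\leq1$, that $f|_{\pl M}=0$, and that for some $\delta>0$
\begin{equation}\label{hyp}
|If(z)|\leq\delta e^{C_0\ell(z)}\quad\text{whenever }\ell(z)<\infty.
\end{equation}
Then $\|f\|_{L^2(M)}\leq C\delta^\beta$.
\end{prop}

We may assume that $\delta$ is small and $f$ is real. Such an $f$ is a uniform limit of functions in $C_c^\infty(M^\circ)$ with $C^1$ norm at most $C$, and these eventually satisfy \eqref{hyp} with $2\delta$. So we may also assume that $f\in C_c^\infty(M^\circ)$ and $\|f\|_{C^1}\leq1$.

The functions $F=If$ and $u(z)=\int_0^\infty f(\varphi_tz)\,{\rm d}t$ are smooth on the open set $\{\ell<\infty\}$, and $Xu=-f$. Let $\nabla^v$ be the gradient on the spheres $S_xM$, and let $\nabla^\perp f(x,v)$ be the part of $\nabla f(x)$ orthogonal to $v$. The divergence of $\nabla^\perp f$ on $S_xM$ is $-(d-1)\cjg\nabla f,v\cjd=-(d-1)Xf$. Integrating by parts, first along $X$ and then on the spheres, gives
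\begin{equation}\label{id}
(d-1)\int_{SM}\chi f^2=(d-1)\int_{SM}\chi u\,Xf=\int_{SM}\chi\cjg\nabla^vu,\nabla^\perp f\cjd+\int_{SM}u\cjg\nabla^v\chi,\nabla^\perp f\cjd.
\end{equation}
The first two lemmas bound the first term on the right, and the third bounds the second term. We begin with a form of Pestov's inequality that holds along each geodesic.

\begin{lemma}\label{pestov}
We have $\int_{SM}\chi\cjg\nabla^vu,\nabla^\perp f\cjd\leq Ce^{CT_0}\int_{SM}\chi|{\rm d}F|$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a geodesic that lies in $M$ exactly for $0\leq t\leq\ell$, with $0<\ell\leq T_0$, and let $z_t=(\gamma(t),\dot\gamma(t))$. Write $\mathcal JZ=Z''+R(Z,\dot\gamma)\dot\gamma$ for the Jacobi operator on normal fields. Let $Z$ solve $\mathcal JZ=\nabla^\perp f$ with $Z=0$ for $t\geq\ell$, and let $Y$ be the Jacobi field equal to $Z$ for $t\leq0$. By Gronwall's inequality, $|Z|+|Y|\leq C\ell e^{C\ell}$ on $[0,\ell]$.

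Varying $\gamma$ along a normal Jacobi field $J$, we find
\[{\rm d}u(z_t)(J,J')=\int_t^\infty\cjg\mathcal JZ,J\cjd\,{\rm d}s=\cjg Z,J'\cjd(t)-\cjg Z',J\cjd(t).\]
Hence $Z(t)=\nabla^vu(z_t)$. The same computation over $\R$ gives ${\rm d}F(z_t)(J,J')=\cjg Y,J'\cjd-\cjg Y',J\cjd$, because this Wronskian is constant. Hence $|Y|^2+|Y'|^2=|{\rm d}F(z_t)|^2$.

The field $Z_0=Z-(1-t/\ell)Y$ vanishes at $0$ and $\ell$, and $\mathcal JZ_0=\nabla^\perp f+2Y'/\ell$. As there are no conjugate points, the index form is non-negative, that is, $\int_0^\ell\cjg Z_0,\mathcal JZ_0\cjd\,{\rm d}t\leq0$. Therefore
\[\int_0^\ell\cjg Z,\nabla^\perp f\cjd\,{\rm d}t\leq\int_0^\ell\Big(|Y|+\frac2\ell|Z_0||Y'|\Big){\rm d}t\leq Ce^{CT_0}\int_0^\ell|{\rm d}F(z_t)|\,{\rm d}t.\]
Multiply by $\chi$, which is constant along $\gamma$, and integrate over all $\gamma$ by Santal\'o's formula.
\end{proof}

Since $f$ is only controlled in $C^1$, showing that ${\rm d}F$ is small requires a slight gain of regularity. It comes from short-time averaging, as in \cite{GLPS,PU}.

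\begin{lemma}\label{aver}
We have $\|\chi\,{\rm d}F\|_{L^2(SM)}\leq Ce^{CT_0}\delta^{1/6}$.
\end{lemma}

\begin{proof}
Fix an even $\phi\in C_c^\infty(\R;\R)$ with small support and integral $1$. For functions $h$ on $N$, put $Ah(z)=\int\phi(t)(\zeta h)(\varphi_tz)\,{\rm d}t$. In polar coordinates, $A^*A=\zeta\Pi\zeta$ with
\[\Pi h(x)=2\int_{T_xN}(\phi*\phi)(|\xi|)\,|\xi|^{1-d}\,h(\exp_x\xi)\,{\rm d}\xi.\]
The Fourier transform of $(\phi*\phi)(|\xi|)|\xi|^{1-d}$ is a symbol of order $-1$, so $\Pi$ is pseudo-differential of order $-1$. Thus $A$ maps $H^{-1/2}(N)$ to $L^2(SN)$. It clearly maps $H^2$ to $H^2$, so by interpolation it maps $H^1$ to $H^{6/5}$. In particular $\|Af\|_{H^{6/5}}\leq C$.

By Fubini's theorem, $G:=\zeta\chi F=\zeta\chi\int_{|t|\leq T_0+C}(Af)\circ\varphi_t\,{\rm d}t$. Multiplication by $\zeta\chi$ and composition with these $\varphi_t$ have norm at most $Ce^{CT_0}$ on $L^2$ and on $H^2$, hence on $H^{6/5}$. So $\|G\|_{H^{6/5}}\leq Ce^{CT_0}$, while $\|G\|_{L^2}\leq Ce^{CT_0}\delta$ by \eqref{hyp}. Interpolation gives $\|G\|_{H^1}\leq Ce^{CT_0}\delta^{1/6}$. Finally $\chi\,{\rm d}F={\rm d}G-F\,{\rm d}\chi$ on $SM$, and the last term is bounded by \eqref{chi} and \eqref{hyp}.
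\end{proof}

\begin{lemma}\label{cut}
We have $\big|\int_{SM}u\cjg\nabla^v\chi,\nabla^\perp f\cjd\big|\leq CT_0e^{-\kappa T_0}+Ce^{CT_0}\delta$.
\end{lemma}

\begin{proof}
Fix $x\in M$ and let $\Sigma=S_xM\cap\supp\chi$. On $\Sigma$ we have $|u|\leq T_0$. We claim that
\begin{equation}\label{lip}
|u(z_+)-u(z_-)|\leq CT_0\,d(z_+,z_-)+\delta'\quad\text{for }z_\pm\in\Sigma,\qquad\text{where }\delta'=Ce^{CT_0}\delta.
\end{equation}
This is trivial if $d(z_+,z_-)>\theta_0$. Otherwise Lemma \ref{glue} gives $z$ with $\ell(z)\leq CT_0$ and
\[\big|F(z)-\big(F(z_-)-u(z_-)\big)-u(z_+)\big|\leq CT_0\,d(z_+,z_-),\]
and \eqref{hyp} bounds $F(z)$ and $F(z_-)$.

With the constant of \eqref{lip}, define on the whole sphere $S_xM$ the McShane-type extension
\[\tilde u(z)=\min\Big\{T_0,\ \inf_{z'\in\Sigma}\big(u(z')+CT_0\,d(z,z')\big)\Big\}.\]
It is $CT_0$-Lipschitz and bounded by $T_0$, and $|\tilde u-u|\leq\delta'$ on $\Sigma$ by \eqref{lip}. Replacing $u$ by $\tilde u$ therefore changes the integral over $S_xM$ by at most $Ce^{CT_0}\delta$. Now write $\nabla^v\chi=-\nabla^v(1-\chi)$ and integrate by parts:
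\[\Big|\int_{S_xM}\tilde u\cjg\nabla^v\chi,\nabla^\perp f\cjd\Big|=\Big|\int_{S_xM}(1-\chi)\big(\cjg\nabla^v\tilde u,\nabla^\perp f\cjd-(d-1)\tilde u\,Xf\big)\Big|\leq CT_0\int_{S_xM}(1-\chi).\]
Integrate the resulting bound over $x\in M$ and use \eqref{chi}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{xray}]
By \eqref{chi}, $\int_{SM}(1-\chi)f^2\leq Ce^{-\kappa T_0}$. Together with \eqref{id} and the three lemmas, this gives
\[\|f\|_{L^2(M)}^2\leq C\big(e^{CT_0}\delta^{1/6}+e^{-\kappa T_0/2}\big)\quad\text{for all }T_0\geq1.\]
Choose $T_0$ so that the two terms are equal.
\end{proof}

\section{Geometrical optics solutions}\label{s4}

We treat the two equations together, writing (S) for Schr\"odinger and (W) for wave. Let $\gamma$ be a geodesic of $N$ that lies in $M$ exactly for $1\leq t\leq L-1$. Let $N_0$ bound the potentials, and put $\nu_0=0$ in case (S) and $\nu_0=1+N_0$ in case (W). From now on, $A\lesssim A'$ and $A=O(A')$ mean
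\[|A|\leq Ce^{C_1(1+\nu_0)L}A'.\]
Here $C_1$ depends only on $(M,g)$, and $C$ may also depend on $N_0$ and, in case (S), on $T$. Neither depends on $\gamma$ or on the frequency $\lambda\geq1$.

\subsection{Gaussian beams}

\begin{lemma}\label{beam}
There is $B\in C^\infty(\R\times N)$, vanishing on $M$ for $t$ outside a compact subinterval of $(0,L)$, such that for each fixed $j\geq0$, for $p=0,1,2$, and uniformly in $t$,
\begin{equation}\label{b1}
\|\pl_t^jB\|_{H^p(M)}\lesssim\lambda^p,\qquad \|\pl_t^j(\Delta-\lambda^2-2i\lambda\pl_t)B\|_{L^2(M)}\lesssim\lambda^{1/2}.
\end{equation}
Moreover, for Lipschitz $f$ vanishing on $\pl M$,
\begin{equation}\label{b2}
\int_0^L\!\!\int_Mf|B|^2=\int_\gamma f+O\big(\lambda^{-1/2}\|f\|_{W^{1,\infty}}\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_{d-1}$ be a parallel orthonormal frame normal to $\gamma$. For a small $\varrho<c_0/3$ depending only on $N$, the map $(s,y)\mapsto\exp_{\gamma(s)}\sum y_je_j(s)$ is a chart on each box $\{|s-t|<\varrho,\ |y|<\varrho\}$, with uniform bounds on the metric. In these Fermi coordinates the inverse metric is the identity up to $O(|y|^2)$, and $g^{ss}=1+R(s)y\cdot y+O(|y|^3)$, where $R(s)$ is the real symmetric matrix of $R(\cdot,\dot\gamma)\dot\gamma$.

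Solve the matrix equation $J''+RJ=0$ with $J(0)={\rm Id}$ and $J'(0)=i\,{\rm Id}$. For $0\leq s\leq L$ we have $J,J'=O(1)$. Constancy of Wronskians gives $J^TJ'=J'^TJ$ and $J^*J'-J'^*J=2i\,{\rm Id}$. The second identity shows that $J$ is invertible with $\|J^{-1}\|\leq\|J'\|$. Hence $H=J'J^{-1}$ is symmetric and
\[H=O(1),\qquad \operatorname{Im}H=(JJ^*)^{-1},\qquad H'+H^2+R=0.\]
Put $\psi=s+\frac12H(s)y\cdot y$ and $a=(\det J(s))^{-1/2}$, with a continuous square root. Fix real cutoffs $\phi\in C_c^\infty(-\varrho,\varrho)$ and $\eta\in C_c^\infty(\{|y|<\varrho\})$ with $\int\phi^2=1$ and $\eta(0)=1$. At time $t$, define $B$ in the box centred at $(t,0)$ by
\[B=(\lambda/\pi)^{(d-1)/4}e^{i\lambda\psi}b,\qquad b=\phi(s-t)a(s)\eta(y),\]
and extend it by zero. The support property follows from \eqref{exit}. Note that $|B|^2=\phi(s-t)^2\eta(y)^2\mu_s(y)$, where $\mu_s$ is the centred Gaussian probability density with covariance $JJ^*/2\lambda$. So each factor $|y|$ gains $O(\lambda^{-1/2})$ in integrals against $|B|^2$.

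The Riccati equation gives $g(\nabla\psi,\nabla\psi)=1+O(|y|^3)$. Also $\Delta\psi=-\operatorname{tr}H+O(|y|)$ and $2a'+(\operatorname{tr}H)a=0$, so that $2g(\nabla\psi,\nabla b)-b\Delta\psi=-2\pl_tb+O(|y|)$. Consequently
\[(\Delta-\lambda^2-2i\lambda\pl_t)(e^{i\lambda\psi}b)=e^{i\lambda\psi}\,O(\lambda^2|y|^3+\lambda|y|+1).\]
This yields \eqref{b1}, since $a^{\pm1}=O(1)$ and $\pl_t$ only replaces $\phi$ by $-\phi'$. For \eqref{b2}, integrate first in $t$, which removes $\phi^2$. Then use $f\eta^2\sqrt{\det g}=f(\gamma(s))+O(|y|\,\|f\|_{W^{1,\infty}})$.
\end{proof}

\subsection{Exact solutions}
Let $\|q\|_{L^\infty}\leq N_0$, and let $c$ be real and smooth with $|c-1|\leq1/2$. Only $c=1$ is needed for Theorems \ref{t1} and \ref{t3}. Define
\begin{align*}
&\text{(S)}\quad P_{c,q}=ic\,\pl_t-\Delta+q, && \omega=\lambda^2, && \sigma=2\lambda,\\
&\text{(W)}\quad P_{c,q}=c\,\pl_t^2+\Delta+q, && \omega=\lambda, && \sigma=1,
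\end{align*}
and set $U(t,x)=e^{-i\omega t}B(\sigma t,x)$ and $t_*=L/\sigma$. In case (S) we assume $t_*\leq T$. Let $u^+$ and $u^-$ solve $P_{c,q}u^\pm=0$ in $(0,t_*)\times M$ with $u^\pm=U$ on $\pl M$, where $u^+$ vanishes near $t=0$ and $u^-$ near $t=t_*$. Since $P_{c,q}U\in C_c^\infty((0,t_*);L^2(M))$, these solutions exist by semigroup theory, and $u^\pm-U$ is smooth in $t$ with values in $H^2\cap H_0^1$.

\begin{lemma}\label{exact}
Uniformly in $t\in[0,t_*]$, we have $\|u^\pm-U\|_{L^2(M)}\lesssim\lambda^{-1/2}+\lambda\|c-1\|_{L^\infty}$. The same holds with $\pl_t^jB$ in place of $B$.
\end{lemma}

\begin{proof}
We treat $v=u^+-U$; the other case is symmetric. By \eqref{b1},
\[P_{c,q}v=-P_{c,q}U=e^{-i\omega t}Q(\sigma t),\qquad \|Q\|_{L^2}+\|\pl_tQ\|_{L^2}\lesssim\lambda^{1/2}+\lambda^2\|c-1\|_{L^\infty}.\]
In case (S), differentiating $\int c|v|^2$ gives $\|v(t)\|_{L^2}\leq C\int_0^{t_*}\|P_{c,q}v\|_{L^2}$. This suffices because $t_*=L/2\lambda$.

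In case (W), put $w(t)=\int_0^tv$. Then $P_{c,q}w=\int_0^te^{-i\lambda s}Q(s)\,{\rm d}s$, and an integration by parts gains a factor $\lambda^{-1}$. The energy $E=(\int c|\pl_tw|^2+|\nabla w|^2+|w|^2)^{1/2}$ satisfies $E'\leq\nu_0E+2\|P_{c,q}w\|_{L^2}$, and $\|v\|_{L^2}\leq2E$. Gronwall's inequality concludes.

Only \eqref{b1} and the support property were used, and they hold for $\pl_t^jB$ too.
\end{proof}

\section{Stable determination of the potential}

\subsection{Preliminary estimate}
Let $P_j=P_{c_j,q_j}$, $j=1,2$, have DN maps $\Lambda_j$, and let $\delta$ bound the norm of $\Lambda_1-\Lambda_2$. In case (S) we put $\nu=0$. Let $u_j^+$ be the forward solution for $P_j$, and $u^-$ the backward solution for the adjoint $P_{c_2,\bar q_2}$. The difference $w=u_1^+-u_2^+$ vanishes on $\pl M$ and near $t=0$, and $P_2w=(P_2-P_1)u_1^+$. Green's formula gives
\[\int_0^{t_*}\!\!\int_M(P_2-P_1)u_1^+\;\overline{u^-}=\pm\int_0^{t_*}\!\!\int_{\pl M}(\Lambda_1-\Lambda_2)U\;\overline U.\]
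By \eqref{b1} and the trace theorem, $\|U\|_{L^2(\pl M)}\lesssim\lambda$ and $\|U\|_{H^1(\pl M)}+\|\pl_tU\|_{H^1(\pl M)}\lesssim\lambda^4$ at each time, and $U$ vanishes on $\pl M$ for $t\geq t_*$. Since $\sigma t_*=L$, we obtain
\begin{equation}\label{green}
\Big|\sigma\int_0^{t_*}\!\!\int_M(P_2-P_1)u_1^+\;\overline{u^-}\Big|\lesssim\lambda^5e^{\nu L}\delta.
\end{equation}

\subsection{Proof of Theorems \ref{t1} and \ref{t3}}
Take $c_1=c_2=1$ and $f=(q_2-q_1)/2N_0$. The theorems are trivial if the norm of $\Lambda_1-\Lambda_2$ is at least $1$, so let $\delta\in(0,1)$ be any upper bound for it. In \eqref{green}, replace $u_1^+$ and $u^-$ by $U$ using Lemma \ref{exact}, and apply \eqref{b2}. This gives
\[\Big|\int_\gamma f\Big|\lesssim\lambda^{-1/2}+\lambda^5e^{\nu L}\delta.\]
In case (S) we assumed $L\leq2\lambda T$. If this fails, the bound holds anyway, because $|\int_\gamma f|\leq L\leq L(L/2\lambda T)^{1/2}$. Choosing $\lambda=\delta^{-2/11}$ and using $\nu_0\leq\nu$, we get
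\[|If(z)|\leq C\delta^{1/11}e^{C_0\ell(z)}\quad\text{whenever }\ell(z)<\infty,\]
where $C_0$ depends only on $(M,g,\nu)$. Proposition \ref{xray} now gives both theorems. \qed

\section{Stable determination of the conformal factor}

As in \cite{BD1,BD2,AG}, we treat $c-1$ as a perturbation and absorb the quadratic error by interpolation.

\begin{proof}[Proof of Theorems \ref{t2} and \ref{t4}]
Let $c\in\mathscr C(N_0,k,\epsilon)$ and $m=\|1-c\|_{C^2}$; we may assume $m>0$. For $k>d+2$ and $\theta=(d+2)/k$, Sobolev embedding and interpolation give
\begin{equation}\label{interp}
m\leq C\|1-c\|_{H^{d+2}}\leq C\|1-c\|_{L^2}^{1-\theta}\leq C\epsilon^{1-\theta}.
\end{equation}
With $\vartheta=c^{(d-2)/4}$ one has $c\vartheta\Delta_{cg}\vartheta^{-1}=\Delta-(\Delta\vartheta)/\vartheta$. As $c=1$ near $\pl M$, the DN map of $cg$ is therefore that of $P_2=P_{c,q}$, where $q=\pm(\Delta\vartheta)/\vartheta$. For small $\epsilon$ we have $m\leq1/2$ and $\|q\|_{L^\infty}\leq Cm\leq1$. So Section \ref{s4} applies with $1$ as the bound on the potential.

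Let $P_1=P_{1,0}$ and let $\delta$ be the norm of $\Lambda_1-\Lambda_2$. Suppose, for a contradiction, that $\delta<m^{4+\nu}$. We have $P_2-P_1=\pm(c-1)D+q$, with $D=i\pl_t$ in case (S) and $D=-\pl_t^2$ in case (W). The operator $D$ commutes with $P_1$. Moreover $\lambda^{-2}DU-U$ is a combination, with coefficients $O(\lambda^{-1})$, of the beams associated with $\pl_tB$ and $\pl_t^2B$. Lemma \ref{exact} thus gives, in $L^2(M)$,
\[Du_1^+=\lambda^2\big(U+O(\lambda^{-1/2})\big),\qquad u^-=U+O(\lambda^{-1/2}+\lambda m).\]
Insert this in \eqref{green}, divide by $\lambda^2m$ and use \eqref{b2}. For $f=(c-1)/m$ and $\lambda=m^{-2/3}$ we find
\[\Big|\int_\gamma f\Big|\lesssim\lambda^{-1/2}+\lambda m+\lambda^3m^{-1}e^{\nu L}\delta\leq2m^{1/3}+m(me^L)^\nu.\]
So $|\int_\gamma f|\lesssim m^{1/3}$ when $me^L\leq1$. If $me^L>1$, or if $L>2\lambda T$ in case (S), the same bound follows from $|\int_\gamma f|\leq L$.

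Proposition \ref{xray} now yields $\|1-c\|_{L^2}\leq Cm^{1+\beta/3}$, where $\beta$ depends only on $(M,g)$ and $C$ does not depend on $\nu$. Fix $k$ so large that $(1+\beta/3)(1-\theta)>1$. Then \eqref{interp} gives $m\leq Cm^{(1+\beta/3)(1-\theta)}$, so $m\geq1/C$. This contradicts $m\leq C\epsilon^{1-\theta}$ for small $\epsilon$. Hence $m^{4+\nu}\leq\delta$.
\end{proof}

\end{document}
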